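\documentclass{amsart}
\usepackage{amssymb,stmaryrd,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Ctx}{\mathsf{Ctx}}
\newcommand{\ndp}{\mathsf{ndp}}
\newcommand{\Theory}{\mathsf{Theory}}
\newcommand{\DDoc}{\mathsf{DDoctrine}}
\newcommand{\Syn}{\operatorname{\mathsf{Syn}}}
\newcommand{\Lang}{\operatorname{\mathsf{Lang}}}
\newcommand{\ngt}{\operatorname{\mathsf{neg}}}
\newcommand{\pst}{\operatorname{\mathsf{pos}}}
\newcommand{\ev}{\mathsf e}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ext}[1]{{.}^{#1}}
\newcommand{\ent}{\sqsubseteq}

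\begin{document}

\title[The Internal Language of Directed Doctrines]
{The Internal Language of Directed Doctrines\\ via Generic Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the internal language correspondence of Laretto,
Loregian and Veltri: theories of directed first-order logic and directed
doctrines are related by a bi-adjunction, and each directed doctrine is
equivalent to the syntactic doctrine of its own theory. The atomic formulas on a
predicate symbol form a representable presheaf on polarized contexts. We use
this to reduce the theorem to two properties of a single evaluation morphism.
The no-dinatural-variance condition, which runs through the original argument,
is used once, and not at all for the adjunction. The original formulation needs
corrections, chiefly to its 2-cells; we supply them, with examples showing why
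they are needed.
\end{abstract}

\maketitle

\section{Introduction}

Lawvere~\cite{Law69,Law70} showed that connectives, quantifiers and equality can
all be specified by adjunctions. The setting for this description is a
\emph{doctrine}: a category of contexts, with a poset of predicates over each
context and a reindexing map for each substitution.

\medskip\paragraph{(Directed equality.)}
When types are preorders, the natural replacement for $a=b$ is $a\le b$, which
is antitone in $a$ and monotone in $b$. Laretto, Loregian and Veltri~\cite{LLV}
axiomatize it in \emph{directed first-order logic}, whose contexts
$(\Theta\mid\Delta\mid\Gamma)$ separate negative, dinatural and positive
variables. Their main theorem makes this logic the internal language of
\emph{directed doctrines}: the syntactic doctrine $\Syn$ is left bi-adjoint to
the underlying theory $\Lang$, and $\Syn\Lang\cP\simeq\cP$ for every $\cP$.

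\medskip\paragraph{(The problem of base predicates.)}
A predicate symbol has only a negative and a positive argument, whereas a
predicate of a doctrine may also have dinatural variables. In~\cite{LLV} this
gap is bridged by the \emph{no-dinatural-variance} condition (ndv), which
supplies an operation $\varepsilon$ splitting each dinatural variable in two.
The proof in~\cite[Appendix~F]{LLV} translates morphisms in both directions and
checks two round trips. It then translates predicates in both directions and
checks two more. All four calculations involve $\varepsilon$.

\subsection{Contribution}
We prove the correspondence without $\varepsilon$ and without these
calculations.
\begin{itemize}[leftmargin=1.2em]
\item Each atom $R(s\mid t)$ is, in exactly one way, a reindexing of the
\emph{generic atom} $R(x\mid y)$, which has no dinatural variables. To interpret
$R$ is therefore to choose one element of one fiber, and nothing has to be
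split.
\item We interpret syntax once, obtaining a morphism
$\ev\colon\Syn\Lang\cP\to\cP$. It is an equivalence almost by the definition of
$\Lang\cP$ (Lemma~\ref{lem:eval}), and every model lifts through it uniquely
(Lemma~\ref{lem:lift}). The adjunction, its naturality and the functoriality of
$\Lang$ follow formally.
\item As a by-product, ndv is not needed for the adjunction, and it is exactly
the condition for $\ev$ to be an equivalence (Remark~\ref{rem:ndv}).
\end{itemize}

We place no additional hypothesis on theories, doctrines or their morphisms.
However, the statement in~\cite[\S5]{LLV} is false if read literally: it makes a
category of models equivalent to a discrete one, and models can have
automorphisms. One can either add 2-cells between theory morphisms or keep the
discrete category and restrict the 2-cells between models. We prove both
versions. We also give $\Lang\cP$ symbols at compound types, and we weaken the
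bijection in ndv to a surjection. Appendix~\ref{app:literal} justifies these
three changes.

\subsection{Related work}
The logic, the doctrines and the theorem are due to~\cite{LLV}, which builds on
the dinatural type theory of~\cite{LLVdi}. We know of no other proof of the
theorem.

Our tools are standard in the undirected case~\cite{See,Pit,Jac}. The closest
analogue of Lemma~\ref{lem:free} is the universal property of Boolean syntactic
doctrines over a fixed base, as stated by Abbadini and
Guffanti~\cite[\S2.2]{AG}. For change of base see, e.g., \cite[\S3]{FB}. The
generic atom already appears in~\cite[Appendix~F]{LLV}, where it is observed
that $\varepsilon$ acts trivially on it; our point is that no other case is
needed. Replacing a morphism out of a free structure by a strict one is familiar
from two-dimensional algebra~\cite{BKP}, and our normal 2-cells are in the
spirit of Lack's icons~\cite{Lac}. The only result we import is the semantics of
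the simply typed $\lambda$-calculus (Theorem~\ref{thm:lambda}).

\subsection{Structure of the paper}
Sections~\ref{sec:syntax} and~\ref{sec:semantics} recall the logic and its
doctrines, and Section~\ref{sec:interpretation} proves the theorem.
Appendix~\ref{app:rules} verifies the Frobenius laws, which~\cite{LLV} asserts
without proof, and Appendix~\ref{app:literal} contains the counterexamples.

\section{Syntax of Directed Logic}\label{sec:syntax}

All structures are small relative to a fixed universe. Cartesian closed
categories have chosen finite products and exponentials, with terminal object
$1$. Cartesian closed functors need only preserve these up to the canonical
isomorphisms.

\begin{defi}[Language]
A \emph{language} consists of base types, which generate the types under
$\top,\times,\Rightarrow$; function symbols $f\colon A\to B$ between types;
equations between simply typed $\lambda$-terms on these symbols; and predicate
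symbols $R$, each with two types $\ngt R$ and $\pst R$.
\end{defi}

Terms are taken modulo $\beta\eta$ and the equations, also inside formulas.
Contexts and substitutions form a category $\Ctx$, with concatenation as product
and the empty context as $1$. We identify a type with a one-variable context.
Every context is isomorphic to a type.

\begin{thm}[Semantics of terms; {\cite[Part~I]{LS}, \cite[Chapter~4]{Cro}}]
\label{thm:lambda}
The category $\Ctx$ is cartesian closed, with $\top$, $A\times B$ and
$A\Rightarrow B$ a terminal object, a product and an exponential. For $\cC$
cartesian closed, call a functor $\Ctx\to\cC$ \emph{strict} if it sends the
product cones of contexts, of $\top$ and of the types $A\times B$, and the
application maps, to the chosen ones. Strict functors are cartesian closed. By
restriction, they correspond bijectively to the well-typed assignments of
objects to base types and arrows to function symbols that satisfy the equations.
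\end{thm}

\begin{defi}[Polarization category]
Let $\cC$ have finite products. The objects of $\ndp(\cC)$ are triples
$X=(\Theta\mid\Delta\mid\Gamma)$ of objects of $\cC$. An arrow
$(n\mid d\mid m)\colon X\to X'$ consists of
\[
n\colon\Theta\times\Delta\to\Theta',\qquad d\colon\Delta\to\Delta',\qquad
m\colon\Gamma\times\Delta\to\Gamma'.
\]
Following it by $(n'\mid d'\mid m')$ gives
$(n'\langle n,d\pi_2\rangle\mid d'd\mid m'\langle m,d\pi_2\rangle)$.
\end{defi}

Exchanging the outer components is an involution, written $\bar X$ and $\bar f$.
For $p\in\{-,\Delta,+\}$ let $X\ext pA$ be $X$ with its first, second or third
component, respectively, multiplied by $A$. Let
$X\ext\pm A=(\Theta\times A\mid\Delta\mid\Gamma\times A)$. These extensions are
functorial in $X$. Put $X^\flat=(1\mid\Delta\times\Theta\times\Gamma\mid1)$.
Projections give the \emph{weakenings}, the \emph{lift} and the
\emph{contraction}
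\[
w\colon X\ext pA\to X,\qquad v\colon X\ext\pm A\to X,\qquad
\ell\colon X^\flat\to X,\qquad c\colon X\ext\Delta A\to X\ext\pm A,
\]
where $c$ uses the dinatural copy of $A$ for both outer copies. Note that
$vc=w$.

\begin{defi}[Formulas]
The formulas over $X=(\Theta\mid\Delta\mid\Gamma)\in\ndp(\Ctx)$ are:
\begin{itemize}[leftmargin=1.2em]
\item $R(s\mid t)$, for $\Theta,\Delta\vdash s:\ngt R$ and
$\Gamma,\Delta\vdash t:\pst R$;
\item $s\le_At$, for $\Theta,\Delta\vdash s:A$ and $\Gamma,\Delta\vdash t:A$;
\item $\top$, $\bot$, $\psi\land\varphi$ and $\psi\lor\varphi$, for
$\psi,\varphi$ over $X$;
\item $\psi\Rightarrow\varphi$, for $\psi$ over $\bar X$ and $\varphi$ over $X$;
\item $\exists^p\varphi$ and $\forall^p\varphi$, for $\varphi$ over $X\ext pA$.
\end{itemize}
Substitution $f^*$ along $f\colon Y\to X$ acts on the terms of an atom, commutes
with $\top,\bot,\land,\lor$, and satisfies
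\begin{equation}\label{eq:subst}
f^*(\psi\Rightarrow\varphi)=\bar f^*\psi\Rightarrow f^*\varphi,\qquad
f^*Q^p\varphi=Q^p(f\ext pA)^*\varphi\quad(Q=\exists,\forall).
\end{equation}
\end{defi}

\begin{rem}[Generic atoms]\label{rem:generic}
Put $X_R=(x:\ngt R\mid1\mid y:\pst R)$ and $\gamma_R=R(x\mid y)$. The arguments
of an atom $R(s\mid t)$ over $X$ are exactly the data of an arrow
$u=(s\mid{!}\mid t)\colon X\to X_R$. We have $R(s\mid t)=u^*\gamma_R$, and
substitution in the atom is precomposition of $u$. Thus the atoms on $R$ form
the presheaf represented by $X_R$. Likewise, the atoms on $\le_A$ are
represented by $(A\mid1\mid A)$.
\end{rem}

\begin{defi}[Theories and rules]\label{def:rules}
An \emph{entailment} $\Phi\vdash\varphi$ consists of a finite list of formulas
and a formula, all over the same $X$. A \emph{theory} $\Sigma$ is a language
with a set of entailments, its axioms. Derivations use the axioms; hypothesis
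and cut; weakening, exchange and contraction of hypotheses; $\Phi\vdash\top$ and
$\Phi,\bot\vdash\varphi$; reindexing, from $\Phi\vdash\varphi$ to
$f^*\Phi\vdash f^*\varphi$; and the two-way rules
\[
\begin{array}{l@{\qquad}rcl}
(\mathsf{upgrade})&\Phi\vdash\varphi&\iff&\ell^*\Phi\vdash\ell^*\varphi\\
(\land)&\Phi\vdash\psi\land\varphi&\iff&
  \Phi\vdash\psi\ \text{ and }\ \Phi\vdash\varphi\\
(\lor)&\psi\lor\psi',\Phi\vdash\varphi&\iff&
  \psi,\Phi\vdash\varphi\ \text{ and }\ \psi',\Phi\vdash\varphi\\
(\Rightarrow)&\Phi\vdash\psi\Rightarrow\varphi&\iff&
  \bar\ell^*\psi,\ell^*\Phi\vdash\ell^*\varphi\\
(\forall)&\Phi\vdash\forall^p\varphi&\iff&w^*\Phi\vdash\varphi\\
(\exists)&\exists^p\psi,\Phi\vdash\varphi&\iff&\psi,w^*\Phi\vdash w^*\varphi\\
(\le)&a\le_Ab,\ v^*\Phi\vdash\varphi&\iff&w^*\Phi\vdash c^*\varphi.
\end{array}
\]
In $(\le)$, the variables $a,b$ are the two new ones of $X\ext\pm A$.
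\end{defi}

In~\cite{LLV} the upgrade rule may lift just some of the variables. This is
equivalent, both here and in (D2) below, since $\ell$ is a composite of such
partial lifts up to isomorphism and factors through each partial lift into $X$.

\section{Doctrinal Semantics}\label{sec:semantics}

\begin{defi}[Directed doctrine]
Let $\cC$ be cartesian closed and
$\cP\colon\ndp(\cC)^{\mathrm{op}}\to\mathsf{Pos}$ a functor. Write $f^*$ for
$\cP(f)$ and $\ent$ for the order of a fiber. We call $\cP$ a
\emph{predoctrine} if:
\begin{enumerate}[label=(D\arabic*),leftmargin=3em]
\item fibers have finite meets and joins, preserved by reindexing;
\item each $\ell^*$ reflects the order;
\item for $\psi\in\cP(\bar X)$ and $\varphi\in\cP(X)$ there is
$(\psi\Rightarrow\varphi)\in\cP(X)$ such that
$\chi\ent(\psi\Rightarrow\varphi)$ iff
$\bar\ell^*\psi\land\ell^*\chi\ent\ell^*\varphi$;
\item each $w^*$ has adjoints $\exists^p\dashv w^*\dashv\forall^p$;
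\item there are maps $I_A\colon\cP(X)\to\cP(X\ext\pm A)$ such that
$I_A\chi\ent\varphi$ iff $w^*\chi\ent c^*\varphi$;
\item the equations~\eqref{eq:subst} hold, and $I_Af^*=(f\ext\pm A)^*I_A$.
\end{enumerate}
It is a \emph{directed doctrine} if it also satisfies \emph{ndv}: reindexing is
surjective along each arrow
\[
k=(\id\mid{!}\mid\id)\colon(\Theta\mid\Delta\mid\Gamma)\to
(\Theta\times\Delta\mid1\mid\Gamma\times\Delta).
\]
\end{defi}

We call $\top,\bot,\land,\lor,\Rightarrow,\exists^p,\forall^p,I_A$ the
\emph{operations}. Joins are not listed in the definition in~\cite{LLV}, but its
syntax requires them; our proof is unchanged if $\bot,\lor$ are deleted from
both syntax and semantics. The map $I_A$ is the relative left adjoint that
expresses directed equality. At the terminal object $X=(1\mid1\mid1)$, the
predicate $I_A\top$ gives an element $h_A\in\cP(A\mid1\mid A)$. By (D6), every
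$I_A\top$ is the reindexing of $h_A$ along the projection
$X\ext\pm A\to(A\mid1\mid A)$.

\begin{lem}[Validity of the rules]\label{lem:rules}
In a predoctrine, $I_A\chi=I_A\top\land v^*\chi$. The rules of
Definition~\ref{def:rules} hold when lists are read as meets, $\vdash$ as
$\ent$, and $a\le_Ab$ as $I_A\top$.
\end{lem}
\begin{proof}
Apart from the side hypotheses $\Phi$ in $(\lor)$, $(\exists)$ and $(\le)$, the
rules restate the definition. These three cases and the equation are checked in
Appendix~\ref{app:rules}.
\end{proof}

\begin{exa}[Syntactic doctrine]\label{exa:syn}
The doctrine $\Syn\Sigma$ has base $\Ctx$. Its fiber over $X$ consists of the
formulas over $X$ modulo interderivability, ordered by $\vdash$. Put
$I_A\chi=(a\le_Ab)\land v^*\chi$. The rules give (D1)--(D5), and the definition
of substitution gives (D6); when $A$ is a context, replace it by an isomorphic
type.

For ndv, let $\varphi$ be over $(\Theta\mid\Delta\mid\Gamma)$ and take two
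copies $\Delta^-,\Delta^+$ of $\Delta$. Rename a free occurrence of a variable
of $\Delta$ into $\Delta^-$ if it lies in the left argument of an odd number of
atoms and implications, and into $\Delta^+$ otherwise. The result is a formula
over $(\Theta,\Delta^-\mid1\mid\Gamma,\Delta^+)$ that $k^*$ sends to $\varphi$.
\end{exa}

A cartesian closed functor $F\colon\cC\to\cD$ acts componentwise on polarization
categories. It commutes with the involution and, up to canonical isomorphisms,
with the extensions and with $w,v,\ell,c$. Hence a predoctrine $\cQ$ over $\cD$
restricts to a predoctrine $\cQ F$ over $\cC$, with the operations of $\cQ$. A
natural transformation $\theta\colon F\Rightarrow G$ induces natural arrows
$\theta_X=(\theta_\Theta\pi_1\mid\theta_\Delta\mid\theta_\Gamma\pi_1)\colon
FX\to GX$.

\begin{defi}[Morphisms of doctrines]
A \emph{morphism} $(F,\alpha)\colon\cP\to\cQ$ is a cartesian closed functor $F$
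between the bases with a natural transformation $\alpha\colon\cP\to\cQ F$ that
commutes with the operations. A \emph{2-cell} $(F,\alpha)\Rightarrow(G,\beta)$
is a natural transformation $\theta\colon F\Rightarrow G$ such that
$\alpha(\varphi)\ent\theta_X^*\beta(\varphi)$ for all $\varphi\in\cP(X)$.
Directed doctrines thus form a 2-category $\DDoc$.
\end{defi}

\begin{rem}[Transport]\label{rem:transport}
The operations are determined by the order and the reindexing maps, so a natural
isomorphism of predoctrines over the same base commutes with them. In
particular, if $(F,\alpha)$ is a morphism and $\theta\colon G\cong F$, then
$(G,\theta^*\alpha)$ is a morphism. Moreover, $\theta$ is an invertible 2-cell
$(G,\beta)\Rightarrow(F,\alpha)$ exactly when $\beta=\theta^*\alpha$.
\end{rem}

\section{Interpretation}\label{sec:interpretation}

\begin{defi}[Morphisms of theories]
A \emph{morphism} $M\colon\Sigma\to\Sigma'$ maps base types, function symbols
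and predicate symbols to symbols of the same kind, respecting their types, so
that equations and axioms become derivable. Renaming along $M$ is a doctrine
morphism $\Syn M$, and this is strictly functorial in $M$. A \emph{2-cell}
$M\Rightarrow M'$ is a 2-cell $\Syn M\Rightarrow\Syn M'$, that is, a natural
family of substitutions $\theta$ with $M\varphi\vdash\theta_X^*M'\varphi$
derivable for all $\varphi$. We obtain a 2-category $\Theory$ and a 2-functor
$\Syn\colon\Theory\to\DDoc$.
\end{defi}

\begin{defi}[Models]
A \emph{model} of $\Sigma$ in $\cP$ is a morphism $\Syn\Sigma\to\cP$. A 2-cell
between models is \emph{normal} if it is invertible and its components at base
types are identities.
\end{defi}

\begin{lem}[Interpretation of formulas]\label{lem:free}
Let $\cQ$ be a predoctrine over the category of contexts of $\Sigma$, and choose
$r_R\in\cQ(X_R)$ for each predicate symbol $R$. There is exactly one map
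$\sem{-}$ from formulas to predicates of $\cQ$ that commutes with reindexing and
the operations and has $\sem{\gamma_R}=r_R$. If it validates the axioms of
$\Sigma$, then it validates all derivable entailments.
\end{lem}
\begin{proof}
By Remark~\ref{rem:generic} we can, and must, put
\[
\sem{R(s\mid t)}=u^*r_R,\qquad\sem{s\le_At}=u^*h_A,\qquad
\text{where }u=(s\mid{!}\mid t),
\]
and extend by recursion using the operations of $\cQ$. This commutes with
reindexing on atoms because $\cQ$ is a functor, and then on all formulas by
(D1) and (D6). It sends the formula $a\le_Ab$ over $X\ext\pm A$ to $I_A\top$. So
by Lemma~\ref{lem:rules} it commutes with $I_A$, and every rule preserves
validity.
\end{proof}

\begin{defi}[Underlying theory and evaluation]
Let $\cP$ be a directed doctrine over $\cC$. We define $\Lang\cP$ in stages.
\begin{itemize}[leftmargin=1.2em]
\item The base types are the objects of $\cC$. Each type $A$ then has a value
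$EA\in\cC$.
\item The function symbols $A\to B$ are the triples $(A,B,f)$ with
$f\colon EA\to EB$, and the value of this symbol is $f$. The equations are all
those whose two sides have the same value. Theorem~\ref{thm:lambda} gives a
strict functor $E\colon\Ctx\to\cC$.
\item The predicate symbols are the triples $R=(A,B,r)$ with
$r\in\cP(EA\mid1\mid EB)$, where $\ngt R=A$ and $\pst R=B$.
Lemma~\ref{lem:free}, with $\cQ=\cP E$ and $r_R=r$, gives each formula over $X$
a value $\sem\varphi\in\cP(EX)$.
\item The axioms are all entailments $\Phi\vdash\varphi$ with
$\bigwedge\sem\Phi\ent\sem\varphi$.
\end{itemize}
By Lemma~\ref{lem:free}, the pair $\ev_\cP=(E,\sem{-})$ is a morphism
$\Syn\Lang\cP\to\cP$, which we call \emph{evaluation}.
\end{defi}

\begin{lem}[Evaluation]\label{lem:eval}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $E$ is an equivalence of categories and $\sem{-}$ reflects the order.
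Hence whiskering with $\ev_\cP$ is bijective on the 2-cells between any two
parallel morphisms into $\Syn\Lang\cP$.
\item $\ev_\cP$ is an equivalence in $\DDoc$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The functor $E$ is surjective on objects by the choice of base types and
faithful by the choice of equations. It is full by the choice of function
symbols, since every context is isomorphic to a type. The order is reflected by
the choice of axioms. So a natural transformation lifts uniquely along $E$, and
the lift is a 2-cell exactly when its image is.

(b) Let $\chi\in\cP(EX)$. By ndv, $\chi=k^*r$ for an arrow
$k\colon EX\to(A\mid1\mid B)$. Reading $A,B$ as base types, $R=(A,B,r)$ is a
predicate symbol. As $E$ is full, $k=Eu$ for some $u\colon X\to X_R$, and then
$\chi=\sem{u^*\gamma_R}$. Thus $\sem{-}$ is an isomorphism on every fiber.

Choose a functor $H$ with $\eta\colon\id\cong HE$ and
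$\kappa\colon EH\cong\id$ such that $\kappa E\circ E\eta=\id$. By
Remark~\ref{rem:transport}, $(H,\sem{-}^{-1}\kappa^*)$ is a morphism, and
$\kappa$ and $\eta$ are invertible 2-cells exhibiting it as a pseudo-inverse of
$\ev_\cP$.
\end{proof}

\begin{lem}[Unique lifting]\label{lem:lift}
For every model $K=(F,\alpha)\colon\Syn\Sigma\to\cP$ there is exactly one pair
of a theory morphism $M\colon\Sigma\to\Lang\cP$ and a normal 2-cell
$\theta\colon\ev_\cP\circ\Syn M\Rightarrow K$.
\end{lem}
\begin{proof}
Put $MB=FB$ for each base type $B$; this defines $M$ on types and contexts.
There is a unique family of isomorphisms $\theta_\Xi\colon EM\Xi\to F\Xi$,
indexed by contexts, that is the identity on base types and commutes with
projections and application maps. Indeed, proceed by recursion on types and then
pass to contexts: at each step, both sides are products, or both are
exponentials, of objects already matched by $\theta$.

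Transport $K$ along $\theta$, putting
\[
G\Xi=EM\Xi,\qquad
Gt=\theta_{\Xi'}^{-1}\circ Ft\circ\theta_\Xi\quad(t\colon\Xi\to\Xi'),\qquad
\beta=\theta^*\alpha.
\]
Then $G$ is strict, and by Remark~\ref{rem:transport} $(G,\beta)$ is a model and
$\theta\colon(G,\beta)\Rightarrow K$ is normal. Send each symbol to the name of
its value in this model:
\[
Mf=(MA,MB,Gf)\quad(f\colon A\to B),\qquad
MR=(M\ngt R,\,M\pst R,\,\beta(\gamma_R)).
\]
Uniqueness in Theorem~\ref{thm:lambda}, applied to the language of $\Sigma$
without its equations, gives $EMt=Gt$ for all terms. So $M$ sends equations to
equations of $\Lang\cP$. Uniqueness in Lemma~\ref{lem:free}, applied to $\cP G$,
gives $\sem{M\varphi}=\beta(\varphi)$ for all formulas. So $M$ sends axioms to
axioms of $\Lang\cP$. Hence $M$ is a theory morphism and
$\ev_\cP\circ\Syn M=(G,\beta)$.

Every choice was forced. Normality determines $M$ and $\theta$ on base types.
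Naturality then determines $\theta$, because the base functor of
$\ev_\cP\circ\Syn M$ is always strict. In turn $\theta$ determines $(G,\beta)$,
and a symbol of $\Lang\cP$ is determined by its types and its value.
\end{proof}

\begin{thm}[Internal language correspondence]\label{thm:main}
The construction $\Lang$ extends to a 2-functor $\DDoc\to\Theory$, and $\ev$ to
a pseudonatural transformation. For every theory $\Sigma$ and every directed
doctrine $\cP$:
\begin{enumerate}
\item the assignment $M\mapsto\ev_\cP\circ\Syn M$ is an equivalence
\[
\Theory(\Sigma,\Lang\cP)\simeq\DDoc(\Syn\Sigma,\cP),
\]
pseudonatural in $\Sigma$ and $\cP$, so that $\Syn$ is left bi-adjoint to
$\Lang$;
\item the same assignment is an equivalence from the \emph{set} of morphisms
$\Sigma\to\Lang\cP$, as a discrete category, to the category of models of
$\Sigma$ in $\cP$ and normal 2-cells;
\item $\ev_\cP\colon\Syn\Lang\cP\to\cP$ is an equivalence, so that
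$\Syn\circ\Lang\simeq\id_{\DDoc}$.
\end{enumerate}
\end{thm}
\begin{proof}
The functor in (1) is fully faithful by Lemma~\ref{lem:eval}(a) and essentially
surjective by Lemma~\ref{lem:lift}. Part (2) restates Lemma~\ref{lem:lift}, and
the equivalence in (3) is Lemma~\ref{lem:eval}(b). Only functoriality and
naturality remain.

For $K\colon\cP\to\cP'$, let $(\Lang K,\theta^K)$ be the lifting of the model
$K\circ\ev_\cP$. Given also $L\colon\cP'\to\cP''$, the pasted 2-cell
$(L\theta^K)\circ(\theta^L\Syn\Lang K)$ is normal, because $\Lang K$ sends base
types to base types. By uniqueness of liftings it equals $\theta^{LK}$, and
$\Lang(LK)=\Lang L\circ\Lang K$. In the same way $\Lang\id=\id$ and
$\theta^{\id}=\id$. For $\tau\colon K\Rightarrow K'$, Lemma~\ref{lem:eval}(a)
gives a unique 2-cell $\Lang\tau$ with
\[
\theta^{K'}\circ(\ev_{\cP'}\Syn\Lang\tau)=(\tau\,\ev_\cP)\circ\theta^K.
\]
These equations paste vertically and, by interchange, horizontally, so
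uniqueness makes $\Lang$ a 2-functor. The equations just obtained for the
$\theta^K$ are the axioms of a pseudonatural transformation. Finally, the
functor in (1) is strictly natural in $\Sigma$, and it is pseudonatural in $\cP$
through the 2-cells $\theta^K\Syn M$.
\end{proof}

\begin{cor}[Soundness and completeness]
An entailment $\Phi\vdash\varphi$ is derivable in $\Sigma$ if and only if
$\bigwedge\sem{M\Phi}\ent\sem{M\varphi}$ for every directed doctrine $\cP$ and
every $M\colon\Sigma\to\Lang\cP$.
\end{cor}
\begin{proof}
For soundness, apply the morphism $\ev_\cP\circ\Syn M$. For completeness, let
$(M,\theta)$ be the lifting of the identity of $\Syn\Sigma$. Then
$\sem{M\varphi}=\theta_X^*\varphi$, and $\theta_X^*$ is an order isomorphism.
\end{proof}

\begin{rem}[The role of ndv]\label{rem:ndv}
We used ndv only in Lemma~\ref{lem:eval}(b), so (1) and (2) hold for all
predoctrines. Conversely, let $\cP$ be a predoctrine for which $\ev_\cP$ is an
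equivalence. Each predicate of $\cP$ is then a reindexing of some $\sem\varphi$,
and hence, by Example~\ref{exa:syn}, of a predicate over some
$(A\mid1\mid B)$. An arrow $(n\mid{!}\mid m)$ into this object factors as
$(n\pi_1\mid{!}\mid m\pi_1)\circ k$. So $\cP$ satisfies ndv.
\end{rem}

\section{Conclusion and Future Work}

Once atoms are seen as arrows of the polarization category, variance plays
almost no part in the correspondence. It matters for the validity of the rules,
and for ndv, which says that every predicate is definable by an atom. We have
not revisited the separate theorem of~\cite{LLV} that the classical logic is
complete for preorders. It would be interesting to extend the lifting argument
to proof-relevant fibers, where the operations are determined only up to
isomorphism.

\appendix

\section{Details for the validity of the rules}\label{app:rules}

To finish Lemma~\ref{lem:rules}, it suffices to show that fibers are
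distributive and that
\begin{equation}\label{eq:frob}
(\exists^p\psi)\land\chi=\exists^p(\psi\land w^*\chi),\qquad
I_A\top\land v^*\chi=I_A\chi\qquad(\chi\in\cP(X)).
\end{equation}
We adapt the usual derivation of the Frobenius law from
implication~\cite[1.9.12]{Jac}.

Call an object \emph{flat} if it has the form $(1\mid D\mid1)$. Let
$f\colon Y\to Z$ with $Z$ flat, and let $\chi\in\cP(Z)$. The arrow $f\ell$ joins
two flat objects, so the involution fixes it, and
$\bar\ell^*\bar f^*\chi=\ell^*f^*\chi$. By (D2) and (D3),
\begin{equation}\label{eq:curry}
\xi\land f^*\chi\ent\varphi\iff\xi\ent(\bar f^*\chi\Rightarrow\varphi)
\qquad(\xi,\varphi\in\cP(Y)).
\end{equation}
Taking $f=\id$ shows that flat fibers are Heyting algebras. Every fiber embeds
as a lattice in a flat one by $\ell^*$, and is therefore distributive.

Say that $\xi$ is the \emph{image} of $\xi'$ along $g\colon Y'\to Y$ if
$\xi\ent\varphi\iff\xi'\ent g^*\varphi$ for all $\varphi$. In that case (D6)
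and~\eqref{eq:curry}, used for $f$ and for $fg$, give
\[
\xi\land f^*\chi\ent\varphi
\iff\xi'\ent(\bar g^*\bar f^*\chi\Rightarrow g^*\varphi)
\iff\xi'\land g^*f^*\chi\ent g^*\varphi.
\]
So $\xi\land f^*\chi$ is the image of $\xi'\land g^*f^*\chi$. Images are unique.
For flat $X$, the choices $(f,g,\xi')=(\id,w,\psi)$ and $(v,c,\top)$ therefore
give the two equations~\eqref{eq:frob}.

For general $X$, apply $\ell^*$ to the first equation and $(\ell\ext\pm A)^*$ to
the second. By (D6), they become instances over the flat object $X^\flat$. Both
maps are injective by (D2), the second because the lift of $X\ext\pm A$ factors
through $\ell\ext\pm A$. This proves~\eqref{eq:frob}.\qed

\section{Corrections to the original formulation}\label{app:literal}

\begin{exa}[Models have automorphisms]
Let $\Sigma$ have one base type and nothing else. Let $\cP$ have finite sets as
its base and singletons as its fibers, so that it satisfies even the bijective
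form of ndv. Models are then just cartesian closed functors, and all natural
transformations are 2-cells. Interpret the base type as the regular action in
the category of finite $\mathbb Z/2$-sets, and compose with the forgetful
functor, which is cartesian closed. The generator of $\mathbb Z/2$ acts as a
nonidentity automorphism of the resulting model. Hence $\DDoc(\Syn\Sigma,\cP)$
is not equivalent to any discrete category, however $\Lang\cP$ is defined.
Parts (1) and (2) of Theorem~\ref{thm:main} remove this obstruction on the side
of theories and on the side of models, respectively.
\end{exa}

\begin{exa}[Symbols at compound types]
In~\cite{LLV} the function symbols of $\Lang\cP$ are the arrows of $\cC$. If
their domains are read as base types, then a theory with a symbol
$B\times B\to B$ has no morphism to $\Lang\cP$, although it has models. This is
why our symbols record their types. That paper also has a predicate symbol for
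each $\chi\in\cP(\Theta\mid\Delta\mid\Gamma)$, which it interprets as
$\varepsilon(\chi)\in\cP(\Theta\times\Delta\mid1\mid\Gamma\times\Delta)$. The
latter predicate already has a name, so we omit these duplicates.
\end{exa}

\begin{exa}[Bijective ndv]
In~\cite{LLV} the map $k^*$ is required to be bijective. By (D5), reindexing
along $k\colon(1\mid A\mid1)\to(A\mid1\mid A)$ sends both $h_A$ and $\top$ to
$\top$. With posets as fibers, injectivity would force $h_A=\top$, so $a\le_Ab$
would always hold. The bijection in the examples of~\cite{LLV} is one between
predicates \emph{before} equivalent ones are identified. After that
identification, which the proof in~\cite{LLV} also makes, it becomes a
surjection. Our definition thus covers the posetal doctrines with bijective ndv,
as well as the poset reflections of the preordered ones.
\end{exa}

\end{document}
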